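# Non-Anticommutative Deformations of N=(1,1) Hyper-Kähler Sigma Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Q-deformations of the general self-interaction of $n$ hypermultiplets in Euclidean $N{=}(1,1)$ harmonic superspace. For any deformation matrix and any ordering of the star products, the target metric is unchanged and the physical action is a polynomial in the deformation. For potentials invariant under reversal of the order of factors, we find the leading correction in closed covariant form. It is built from the curvature and one further tensor, which obeys a Poisson equation sourced by the square of the curvature. This correction is the complete deformation in two cases: the singlet deformation with any $n$, and a single hypermultiplet with any deformation matrix. The Taub-NUT model is worked out explicitly. Under a non-degeneracy condition, which the singlet deformation satisfies, no field redefinition removes the deformation of a curved target, and a compact curved target such as K3 admits no global deformation of this kind.

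## 1 Introduction

Field theories in superspaces with non-anticommuting odd coordinates arise in certain string backgrounds and have been widely studied since [1]. In Euclidean $N{=}(1,1)$ superspace, the Q-deformations [2,3] are generated by the Poisson operator

$$P=-\tfrac12\,C^{\alpha\beta}_{ij}\,\overleftarrow Q{}^i_\alpha\,\overrightarrow Q{}^j_\beta ,\qquad C^{\alpha\beta}_{ij}=C^{\beta\alpha}_{ji}. \tag{1.1}$$

They retain Grassmann analyticity and $N{=}(1,0)$ supersymmetry. The singlet choice $C^{\alpha\beta}_{ij}=2I\varepsilon^{\alpha\beta}\varepsilon_{ij}$ also retains SO(4)$\times$SU(2).

Most of the subsequent work concerns gauge theories. Component actions were found for the singlet deformation [4], for factorized non-singlet matrices [5], and for hypermultiplets coupled to an abelian gauge multiplet [6]; see [7] for a review.

Much less is known about self-interacting hypermultiplets, which in the undeformed theory describe hyper-Kähler sigma models [9,10]. The only deformed component action we know of is that of Ivanov and Zupnik [8]. They considered one hypermultiplet, the singlet deformation and a quartic coupling that vanishes at $I=0$. They obtained a flat target with a two-derivative four-fermion interaction, and left the first curved case, Taub-NUT, open. Closed results for curved targets exist in the Kähler models with half as much supersymmetry [11,12]. These have finitely many auxiliary fields, whereas a hypermultiplet has infinitely many. In this paper we treat curved hyper-Kähler targets of any dimension.

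In Section 2 we reduce an arbitrarily ordered potential to a normal form. We show that the metric is never deformed and that the physical action has degree at most $2n+1$ in $C$.

Section 3 contains the main result, the covariant formula (3.13) for the correction of order $C^2$, together with the Poisson equation (3.14). It applies to *even* potentials, those invariant under reversal of the order of factors. This class includes the Weyl ordering of any potential and both self-interactions proposed in [8].

Section 4 gives the exact component action (4.8) for the singlet deformation and its Taub-NUT case. The model of [8] is recovered for a flat target and a constant coupling tensor.

In Section 5 we compute the four-fermion amplitude. It shows that the deformation cannot be removed and leads to an obstruction for compact targets.

All considerations are classical, and there are no central charges.

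## 2 Q-deformations of general hypermultiplet self-interactions

We use the analytic coordinates $(x,\theta^\alpha,\bar\theta^{\dot\alpha},u^\pm_i)$. The charge labels on $\theta$, $\bar\theta$ and $q$ are dropped, and a numerical factor is absorbed in $\partial_{\alpha\dot\alpha}$. On analytic superfields,

$$D^{++}=\partial^{++}+\theta^\alpha\bar\theta^{\dot\alpha}\partial_{\alpha\dot\alpha},\quad Q^-_\alpha=\partial_\alpha=\frac{\partial}{\partial\theta^\alpha},\quad Q^+_\alpha=-\bar\theta^{\dot\alpha}\partial_{\alpha\dot\alpha}, \tag{2.1}$$

and $Q^i_\alpha=u^{+i}Q^-_\alpha-u^{-i}Q^+_\alpha$. The measure is $d\zeta=d^4x\,d^2\theta\,d^2\bar\theta$, with $\int d^2\theta=\partial_1\partial_2$ and likewise for $\bar\theta$. For spinor indices $\varepsilon^{12}=\varepsilon_{12}=1$. The indices $a,b=1,\dots,2n$ are moved by $X_a=\Omega_{ab}X^b$, $X^a=\Omega^{ab}X_b$. For $n=1$ we take $\Omega_{12}=1$.

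The general deformed action is

$$S=\int du\,d\zeta\left(\tfrac12q^aD^{++}q_a+L_\star\right),\qquad L_\star=\sum_p\ell_{a_1\dots a_p}(u)\,q^{a_1}\star\dots\star q^{a_p}. \tag{2.2}$$

No symmetry of the coefficients is assumed, so all orderings are included. The undeformed potential is denoted by $L(q,u)$ and its $q$-derivatives by $L_a$, $L_{ab}$, and so on. Reversing the order of factors is equivalent to $C\to-C$, so an even potential contains only even powers of $C$.

The star product of $p$ bosonic superfields is obtained by acting on their ordinary product with

$$\exp\sum_{r<s}P_{rs},\qquad P_{rs}=-\tfrac12C^{\alpha\beta}_{ij}Q^{i(r)}_\alpha Q^{j(s)}_\beta ,$$

where $Q^{(r)}$ differentiates the $r$-th factor. The $P_{rs}$ commute with each other, $P_{rs}=-P_{sr}$, and $P_{rr}=0$. The supercharges are total derivatives under the analytic integral. Writing $\simeq$ for equality under this integral, we have

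$$\sum_sP_{rs}\simeq0 , \tag{2.3}$$

and this relation may be multiplied by any polynomial in the $P$'s.

Consider the second-order term of the exponential. For a triple $r<s<t$ put $N_r=P_{rs}P_{rt}$, $N_s=P_{sr}P_{st}$, $N_t=P_{tr}P_{ts}$. Let $T$ be the sum of $N_r+N_s+N_t$ over all triples. For a quadruple $r<s<t<v$ put $\Pi_1=P_{rs}P_{tv}$, $\Pi_2=P_{rt}P_{sv}$, $\Pi_3=P_{rv}P_{st}$. Then

$$\tfrac12\Big(\sum_{r<s}P_{rs}\Big)^2=\tfrac12\sum_{r<s}P_{rs}^2+\tfrac13T+\tfrac23\sum_{r<s<t}\big[(N_r-N_s)+(N_t-N_s)\big]+\sum(\Pi_1+\Pi_2+\Pi_3).$$

Squaring (2.3) and summing over $r$ gives the first of the following relations. Multiplying (2.3) for the label $t$ by $P_{rs}$ gives the second:

$$\sum_{r<s}P_{rs}^2\simeq-T,\qquad N_r-N_s\simeq P_{rs}\sum_{v\ne r,s,t}P_{tv}. \tag{2.4}$$

The four triples inside a given quadruple contribute $\Pi_1-\Pi_3$, $-\Pi_1-\Pi_2$, $-\Pi_1-\Pi_2$ and $\Pi_1-\Pi_3$ to the square bracket. Hence

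$$\tfrac12\Big(\sum_{r<s}P_{rs}\Big)^2\simeq-\tfrac16T+\sum_{r<s<t<v}\left(\Pi_1-\tfrac13\Pi_2-\tfrac13\Pi_3\right). \tag{2.5}$$

The operator $T$ does not depend on the ordering. With $J^{ab}=q^aPq^b=-J^{ba}$ we obtain the normal form

$$L_\star\simeq L+\tfrac12B_{ab}J^{ab}+\mathcal L_2+O(C^3), \tag{2.6}$$

$$\mathcal L_2=\tfrac14K_{abcd}J^{ab}J^{cd}-\tfrac1{12}L_{abc}\,P_{12}P_{13}\,q^aq^bq^c. \tag{2.7}$$

The function $K_{abcd}(q,u)$ is read off from the last sum in (2.5). It is antisymmetric in $ab$ and in $cd$, and symmetric under the exchange of these pairs. It vanishes for the Weyl ordering. The second term in (2.7) is equivalent to $\frac1{12}L_{ab}\,q^aP^2q^b$, the odd analog of the known $\hbar^2$ term in the symbol of a function of an operator [13].

The function $B_{ab}(q,u)$ vanishes for even potentials. For $n=1$ its term can always be dropped: if $B_{12}=\partial\beta/\partial q^1$, then $B_{12}J^{12}=\beta Pq^2\simeq0$.

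For the singlet deformation, with a conventional choice of the sign of $I$,

$$P_{12}=-I\,\bar\theta^{\dot\alpha}\varepsilon^{\alpha\beta}\left(\partial^{(1)}_{\alpha\dot\alpha}\partial^{(2)}_\beta-\partial^{(2)}_{\alpha\dot\alpha}\partial^{(1)}_\beta\right). \tag{2.8}$$

Each $P$ carries one $\bar\theta$, so in this case (2.6) has no higher terms.

The physical components of $q^a$ are $4n$ scalars $\varphi^\mu$ and the spinors $\rho^a_\alpha$, $\chi^a_{\dot\alpha}$. We work in a region of the target where the undeformed model is regular, so that the auxiliary fields are fixed by equations algebraic in $x$ [10]. Solving these equations as power series in $C$ defines the physical action.

Its form is restricted by two gradings, of the kind used for $N{=}\frac12$ models in [14]. The operators $D^{++}$ and $P$ are invariant under

$$(x,\bar\theta)\to(sx,s\bar\theta)\qquad\text{and}\qquad(x,\theta,C)\to(tx,t\theta,t^2C).$$

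A term of order $C^l$ in the physical Lagrangian, with $N_\partial$ derivatives, $N_\rho$ fields $\rho$ and $N_\chi$ fields $\chi$, therefore obeys

$$N_\partial+N_\chi=2,\qquad N_\partial+N_\rho=2+2l. \tag{2.9}$$

For $l>0$ every term contains fermions. Thus *the bosonic action, and with it the hyper-Kähler metric, is undeformed for any $C$ and any ordering.* Moreover, at least $2l-2$ of the fields $\rho$ carry no derivative, while $\rho$ has only $4n$ components. Hence

$$l\le2n+1. \tag{2.10}$$

For an even potential and $n=1$, only $l=0$ and $l=2$ remain.

## 3 Covariant form of the deformed action

We first recall the geometry of the undeformed model [9,10] in our notation. Two facts about harmonic functions are used repeatedly.

- A solution of $\partial^{++}X=0$ vanishes if its charge is negative, is $u$-independent for charge 0, and is linear in $u^+$ for charge $+1$.
- A function of charge $+1$, or a function of charge 0 with zero average, is $\partial^{++}$ of a unique function.

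The points $\varphi$ of the target label the solutions $f^a(\varphi,u)$ of the first of the equations

$$\partial^{++}f^a+L^a(f,u)=0,\qquad\partial^{++}U^a{}_b+L^a{}_c(f,u)\,U^c{}_b=0. \tag{3.1}$$

The second defines a symplectic matrix $U(\varphi,u)$. From now on the indices of $L_{abc}$, $K_{abcd}$ and $J^{ab}$ are converted to the frame defined by $U$. Differentiating (3.1) along the target gives

$$df=Ue^+,\qquad dU=U(\omega+\Gamma_ce^{+c}),\qquad\partial^{++}\Gamma_{abc}=-L_{abc}. \tag{3.2}$$

Here $e^{\pm a}=e^{ai}u^\pm_i$ is the vielbein and $\omega$ is the $u$-independent torsion-free Sp($n$) connection. The object $(\Gamma_c)^a{}_b=\Gamma^a{}_{bc}$ has charge $-1$, and $\Gamma_{abc}$ is totally symmetric.

We write the covariant differential as $e^{+a}\nabla^-_a-e^{-a}\nabla^+_a$, with $\nabla^\pm_a=u^\pm_i\nabla^i_a$. The derivatives $\nabla^+_a$ commute with each other. They annihilate $f$ and $U$, and hence also $L_{abc}$ and $K_{abcd}$. The curvature is

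$$(d\omega+\omega\wedge\omega)^a{}_b=R^a{}_{bcd}\,e^{+c}\wedge e^{-d},\qquad R_{abcd}=-\nabla^+_d\Gamma_{abc}. \tag{3.3}$$

Both $R_{abcd}$ and $\nabla^i_eR_{abcd}$ are $u$-independent and totally symmetric in the Sp($n$) indices.

Let $\delta_1,\delta_2$ be two derivations acting on the argument $\varphi$. Put $V_1=e^+(\delta_1\varphi)$, and let $Y_{12}$ be the covariant $\delta_1$-derivative of $V_2$. Then (3.2) gives

$$\delta_1f^a=U^a{}_bV_1^b,\qquad\delta_1\delta_2f^a=U^a{}_b\left(Y^b_{12}+\Gamma^b{}_{cd}V_1^cV_2^d\right). \tag{3.4}$$

Now let the potential be even, or let $n=1$. The correction $S_2$ of order $C^2$ is then the integral of $\mathcal L_2$ evaluated on the undeformed solution for the auxiliary fields. (A similar procedure was used for higher-derivative terms in [15].) We evaluate it in two settings.

**(A) Arbitrary $C$.** Terms in $S_2$ that vanish on the undeformed field equations are removed by a field redefinition of order $C^2$. We may therefore use the on-shell superfield [9,16]

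$$q^a=f^a(F,u).$$

Here $F^\mu$ is $u$-independent in the central basis, where $D^{++}=\partial^{++}$. Analyticity of $q$ means that the spinor derivatives $D^i_A$, $A=(\alpha,\dot\alpha)$, act on functions of $F$ as $\Lambda^a_A\nabla^i_a$. The lowest components of $F$ and $\Lambda_A$ are $\varphi$ and $(\rho_\alpha,\chi_{\dot\alpha})$. We normalize $D^-_A$ so that on $q$ it reduces to $(\partial/\partial\theta^\alpha,\partial/\partial\bar\theta^{\dot\alpha})$ at zero Grassmann coordinates. The derivations contained in $P$ are the $u$-independent $Q^i_\alpha$, so $V$ and $Y$ are linear in $u^+$.

**(B) Singlet deformation.** Expand $q=c+\bar\theta^{\dot\alpha}\kappa_{\dot\alpha}+\bar\theta^1\bar\theta^2b$. By (2.8), $\mathcal L_2$ depends on $c$ alone, as in the model of [8]. The field $b$ is thus a Lagrange multiplier imposing the undeformed equation $\partial^{++}c^a+L^a(c,u)=0$. The other auxiliary fields appear only in the undeformed action. Therefore the physical action is *exactly* $S_0+S_2$, with $S_0$ the undeformed one. No field equation or redefinition is involved.

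To solve for $c$, let the odd derivations $\mathcal Q^i_\alpha$ act on functions of $\varphi$ as $\rho^a_\alpha\nabla^i_a$, with $\rho$ covariantly constant. They anticommute because the torsion vanishes and

$$R_{abcd}\,\rho^b_\alpha\rho^c_\beta\rho^d_\gamma=0. \tag{3.5}$$

Since $\mathcal Q^+f=0$, the superfield $c=e^{\theta^\alpha\mathcal Q^-_\alpha}f(\varphi,u)$ solves the equation. It is the general solution by the harmonic facts above. In this setting we put $A=\alpha$, $D^i_A=\mathcal Q^i_\alpha$ and $\Lambda_A=\rho_\alpha$. The derivative $\partial_\alpha$ in (2.8) acts as $\mathcal Q^-_\alpha$. With $E^{ai}_m=e^{ai}_\mu\partial_m\varphi^\mu$, the quantities $V$ are $E^+_m$ and $\rho_\alpha$. The quantities $Y$ are $\nabla_mE^+_n$, $\nabla_m\rho_\alpha$ and zero.

The two settings can now be treated together. Introduce odd parameters $\eta^A$ and define

$$\delta^\pm=\eta^AD^\pm_A,\qquad\Lambda^a=\eta^A\Lambda^a_A,\qquad\int_\eta X=\int d^4x\,du\int d\eta\;e^{\delta^-}X. \tag{3.6}$$

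In (A), $d\eta=d^4\eta$ and the lowest component is taken. In (B), $d\eta=d^2\eta\,d^2\bar\theta$. In both cases $S_2=\int_\eta\mathcal L_2$, and the following hold:

- $\partial^{++}$ annihilates $V$, $Y$ and $\Lambda$.
- $\delta^+$ annihilates $U$, $q$ and the derivatives of $q$ that occur in $\mathcal L_2$.
- $[\partial^{++},\delta^-]=\delta^+$, and on scalars $[\delta^+,\delta^-]$ is a space-time derivative or zero.

The last property implies

$$\int_\eta\partial^{++}X=-\int_\eta\delta^+X. \tag{3.7}$$

By (3.4), the expression $P_{12}P_{13}q^eq^bq^d$ becomes, in the frame $U$,

$$Z^{ebd}+\Gamma^e{}_{ac}J^{ab}J^{cd}. \tag{3.8}$$

Here $Z$ is the same expression with first derivatives replaced by $V$ and the second derivative by $Y$. In setting (A), explicitly,

$$J^{ab}=-\tfrac12C^{\alpha\beta}_{ij}V^{ia}_\alpha V^{jb}_\beta,\qquad Z^{abc}=-\tfrac14C^{\alpha\beta}_{ij}C^{\gamma\delta}_{kl}\,Y^{ik\,a}_{\alpha\gamma}V^{jb}_\beta V^{lc}_\delta ,\qquad V^{ia}_\alpha=e^{+a}(Q^i_\alpha F).$$

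Both $J$ and $Z$ are annihilated by $\partial^{++}$, while $\delta^+$ annihilates $J$ and the sum (3.8). Using (3.3), we find

$$\delta^+\Gamma_{abc}=-\Lambda^dR_{abcd},\qquad\delta^+Z^{ebd}=\Lambda^fR^e{}_{acf}J^{ab}J^{cd}. \tag{3.9}$$

Let $(L*\Gamma)_{abcd}$ denote $L_{ebd}\Gamma^e{}_{ac}$ antisymmetrized with unit weight in $ab$ and in $cd$. We use the same notation for other symmetric tensors, in particular $(R_f)_{abc}=R_{abcf}$. Define

$$k_{abcd}(\varphi)=\int du\,\left(K-\tfrac13L*\Gamma\right)_{abcd},\qquad K-\tfrac13L*\Gamma=k+\partial^{++}\hat k. \tag{3.10}$$

The tensor $k$ is determined by the ordered potential and does not depend on $C$.

Apply $\nabla^+_f$ to the second equation in (3.10). The left side gives $\frac13L*R_f=-\frac13\partial^{++}(\Gamma*R_f)$, and on the right $\nabla^+_fk=\partial^{++}\nabla^-_fk$. Since $\partial^{++}$ has no kernel at charge $-1$,

$$\nabla^+_f\hat k=-\nabla^-_fk-\tfrac13\,\Gamma*R_f. \tag{3.11}$$

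Equations (2.7), (3.2), (3.8) and (3.10) give

$$\mathcal L_2=\tfrac14k_{abcd}J^{ab}J^{cd}+\partial^{++}\mathcal Y,\qquad\mathcal Y=\tfrac14\hat k_{abcd}J^{ab}J^{cd}+\tfrac1{12}\Gamma_{abc}Z^{abc}.$$

In $\delta^+\mathcal Y$ the terms containing $\Gamma*R$, which come from (3.9) and (3.11), cancel each other. What remains is

$$\delta^+\mathcal Y=-\tfrac14(\delta^-k_{abcd})J^{ab}J^{cd}-\tfrac1{12}\Lambda^dR_{abcd}Z^{abc}. \tag{3.12}$$

With (3.7) we arrive at the main result,

$$S_2=\int_\eta\left[\tfrac14\left(k_{abcd}+\Lambda^e\nabla^-_ek_{abcd}\right)J^{ab}J^{cd}+\tfrac1{12}\Lambda^dR_{abcd}Z^{abc}\right]. \tag{3.13}$$

The potential, $U$ and $\Gamma$ have dropped out. Only the geometry of the target and the tensor $k$ are left, and the integrand is a polynomial in the harmonics.

The tensor $k$ is not arbitrary. Acting on (3.11) with $\nabla^+_g$ and antisymmetrizing in $g,f$ gives

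$$\nabla^+_{[g}\nabla^-_{f]}\,k=\tfrac13\,R_{[g}*R_{f]}. \tag{3.14}$$

A change of ordering adds to $k$ the harmonic average of an analytic tensor, that is, a Penrose transform. This solves the homogeneous equation, so the source is the same for all orderings.

We shall need the trace of (3.14). Put

$$\sigma=\tfrac16\,\Omega^{ab}\Omega^{cd}(k_{abcd}+k_{acbd}),\qquad\Delta=-\tfrac12\Omega^{gf}\nabla^+_g\nabla^-_f. \tag{3.15}$$

On scalars, $\Delta$ is a constant multiple of the Laplace-Beltrami operator. Contracting $\Omega^{gf}(R_g*R_f)_{abcd}$ with $\Omega^{ab}\Omega^{cd}$ gives $R_{abcd}R^{abcd}$. With the order of indices $acbd$ the result is half of this. Therefore

$$\Delta\sigma=-\tfrac1{24}R_{abcd}R^{abcd}. \tag{3.16}$$

For $n=1$ we have $k_{abcd}=\sigma\,\Omega_{ab}\Omega_{cd}$, so a single function describes the deformation. If the potential is even, (2.10) excludes all higher orders. The redefinition used in (A) respects the gradings, so the terms of order $C^4$ and higher that it could generate vanish as well. Hence *for one hypermultiplet with an even potential and an arbitrary matrix $C$, the complete physical action is equivalent to $S_0+S_2$.*

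## 4 Singlet deformation in components

We now expand (3.13) in setting (B). Dotted indices are suppressed, with

$$X\cdot X'=\varepsilon^{\dot\alpha\dot\beta}X_{\dot\alpha}X'_{\dot\beta},\qquad\langle X,X'\rangle=\varepsilon^{\alpha\beta}X_\alpha\cdot X'_\beta .$$

Thus $E^{ai}_\alpha$ stands for $E^{ai}_{\alpha\dot\alpha}$, and $\nabla_\alpha$ for the space-time covariant derivative $\nabla_{\alpha\dot\alpha}$. The SU(2) indices are contracted by $X^iX'_i=X^-X'^+-X^+X'^-$, so that

$$\int du\,X^-X'^+=\tfrac12X^iX'_i,\qquad\int du\,X^{--}X'^{++}=\tfrac13X^{ij}X'_{ij}. \tag{4.1}$$

Define the composite fields

$$\xi^{ab\,i}=\varepsilon^{\gamma\delta}E^{ai}_\gamma\rho^b_\delta,\qquad h^{ab}_\alpha=\varepsilon^{\gamma\delta}(\nabla_\gamma\rho^a_\alpha)\rho^b_\delta,\qquad\mathcal R_{ab}=R_{abcd}\,\rho^c_1\rho^d_2,$$

$$W^{ab}=\varepsilon^{\alpha\beta}\varepsilon^{\gamma\delta}\,\nabla_\beta\rho^a_\delta\cdot\nabla_\gamma\rho^b_\alpha. \tag{4.2}$$

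The absence of torsion, the curvature (3.3), and (3.5) applied to $\nabla R$ give, respectively,

$$\mathcal Q^-_\alpha E^{+a}_m=\nabla_m\rho^a_\alpha,\qquad\mathcal Q^-_\alpha\nabla_m\rho^a_\beta=\varepsilon_{\alpha\beta}\,\mathcal R^a{}_bE^{-b}_m,\qquad\mathcal Q^i_\alpha\mathcal R_{ab}=0. \tag{4.3}$$

In this normalization the standard undeformed action [10] reads

$$S_0=\int d^4x\left[\tfrac14\langle E^{ai},E_{ai}\rangle+\varepsilon^{\alpha\beta}\chi^a\cdot\nabla_\alpha\rho_{a\beta}-\tfrac12\mathcal R_{ab}\,\chi^a\cdot\chi^b\right]. \tag{4.4}$$

Consider first the terms with $k$. By (2.8), the $\bar\theta$ integral of $\frac14J^{ab}J^{cd}$, contracted with $k$, gives $I^2\Theta^{abcd}$, where $\Theta^{abcd}=\xi^{+ab}\cdot\xi^{+cd}$. The $\eta$ integral then yields

$$3(\mathcal Q^-_1\mathcal Q^-_2k)\,\Theta+2\varepsilon^{\alpha\beta}(\mathcal Q^-_\alpha k)\,\mathcal Q^-_\beta\Theta+k\,\mathcal Q^-_1\mathcal Q^-_2\Theta. \tag{4.5}$$

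Under contraction with a tensor having the symmetries of $k$, (4.3) gives

$$\mathcal Q^-_\beta\Theta^{abcd}=2h^{ab}_\beta\cdot\xi^{+cd},\qquad\mathcal Q^-_1\mathcal Q^-_2\Theta^{abcd}=-\langle h^{ab},h^{cd}\rangle+2\mathcal R^a{}_e\,\xi^{-eb}\cdot\xi^{+cd}. \tag{4.6}$$

Consider next the curvature term. After symmetrization in $abc$,

$$\int d^2\bar\theta\,Z^{abc}=I^2\varepsilon^{\alpha\beta}\varepsilon^{\gamma\delta}\left[(\nabla_\alpha\cdot E^{+a}_\gamma)\rho^b_\beta\rho^c_\delta+2(\nabla_\alpha\rho^a_\delta\,\rho^b_\beta)\cdot E^{+c}_\gamma\right].$$

The first term drops out of (3.13) by (3.5). The second contributes $I^2$ times

$$-\tfrac16\,\varepsilon^{\alpha\beta}\varepsilon^{\gamma\delta}\,\mathcal Q^-_\alpha\left(\mathcal R_{ac}\nabla_\beta\rho^a_\delta\cdot E^{+c}_\gamma\right)=\tfrac16\mathcal R_{ac}\left(W^{ac}+\mathcal R^a{}_d\langle E^{-d},E^{+c}\rangle\right). \tag{4.7}$$

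Integrating (4.5) and (4.7) over the harmonics, we obtain

$$\begin{aligned}S=S_0+I^2\int d^4x\,\Big[&-k_{abcd}\langle h^{ab},h^{cd}\rangle+2\varepsilon^{\alpha\beta}\rho^e_\alpha(\nabla^i_ek_{abcd})\,h^{ab}_\beta\cdot\xi^{cd}_i\\&+\rho^e_1\rho^f_2\,(\nabla^{(i}_e\nabla^{j)}_fk_{abcd})\,\xi^{ab}_i\cdot\xi^{cd}_j+k_{abcd}\,\mathcal R^a{}_e\,\xi^{eb\,i}\cdot\xi^{cd}_i\\&+\tfrac16\mathcal R_{ab}W^{ab}+\tfrac1{12}\mathcal R_{ac}\mathcal R^a{}_d\langle E^{di},E^c_i\rangle\Big].\end{aligned} \tag{4.8}$$

This is the exact physical action for any $n$ and any even potential. For $n=1$ it holds for every ordering, and the fourth term vanishes by (3.5).

The self-interaction of [8] is $-\frac\nu4(q_aPq^a)^2=-\nu(J^{12})^2$. It has $L=0$, so $R=0$ and $\sigma=-\nu$. Only the first term in the bracket survives, and it is the four-fermion coupling of [8] in our normalization.

As a curved example, take the Taub-NUT potential $L=\frac g2(q^1q^2)^2$ [9]. Up to cyclic permutations its general ordering is

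$$L_\star=\tfrac g2\left[(1-\tau)\,q^1\star q^2\star q^1\star q^2+\tau\,q^1\star q^1\star q^2\star q^2\right]. \tag{4.9}$$

This potential is even. The model proposed in [8] has $\tau=\frac12$. By (2.5), the two words contribute $\frac43(J^{12})^2$ and $-\frac23(J^{12})^2$, so $K_{1212}=g(\frac23-\tau)$.

Let $z^i,w^i$ be the target coordinates, and put

$$y_1=gz^+w^-,\quad y_2=-gz^-w^+,\quad r=y_1+y_2,\quad H=1+r,\quad\Phi=\tfrac12(y_1-y_2).$$

The radial variable $r$ is $u$-independent. Equations (3.1) are solved by $f^1=e^\Phi z^+$, $f^2=e^{-\Phi}w^+$ and

$$U=\frac1{\sqrt H}\begin{pmatrix}e^\Phi&0\\0&e^{-\Phi}\end{pmatrix}\begin{pmatrix}1+y_1&gz^+z^-\\-gw^+w^-&1+y_2\end{pmatrix}. \tag{4.10}$$

In this frame, with $N=6gH^{-3/2}$, the components of $L_{abc}$ and of the solution $\Gamma_{abc}$ of (3.2) are

$$\begin{aligned}L_{111}&=-Ng(w^+)^2w^-(1+y_1),&\Gamma_{111}&=Ng\,w^+(w^-)^2G_3(y_1),\\L_{112}&=\tfrac13Nw^+G_1(y_1),&\Gamma_{112}&=-\tfrac13Nw^-G_2(y_1),\\L_{122}&=\tfrac13Nz^+G_1(y_2),&\Gamma_{122}&=-\tfrac13Nz^-G_2(y_2),\\L_{222}&=Ng(z^+)^2z^-(1+y_2),&\Gamma_{222}&=-Ng\,z^+(z^-)^2G_3(y_2),\end{aligned}$$

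where

$$G_1(y)=H+(2r-1)y-3y^2,\qquad G_2(y)=H+(r-\tfrac12)y-y^2,\qquad G_3(y)=\tfrac12+\tfrac13y .$$

The definition (3.10) becomes

$$\begin{aligned}\sigma-K_{1212}&=\tfrac1{12}\int du\,\left(L_{111}\Gamma_{222}-3L_{112}\Gamma_{122}+3L_{122}\Gamma_{112}-L_{222}\Gamma_{111}\right)\\&=\frac{6g}{H^3}\int du\,\left[y_1y_2^2(1+y_1)G_3(y_2)-\tfrac13y_1G_2(y_1)G_1(y_2)\right].\end{aligned}$$

Using $\int du\,y_1^ay_2^b=r^{a+b}\,a!\,b!/(a+b+1)!$, the last integral equals $-(\frac16r+\frac29r^2+\frac1{12}r^3)$. Therefore

$$\sigma=g\left(\tfrac23-\tau\right)-g\,\frac{r\,(6+8r+3r^2)}{6(1+r)^3}. \tag{4.11}$$

Together with (4.8), this is the complete singlet-deformed Taub-NUT action. Together with (3.13), it gives the complete action for any $C$.

As a check, on Taub-NUT space $R_{abcd}R^{abcd}=24g^2H^{-6}$, and $\Delta\sigma=\frac g{2H}(r\sigma)''$ for radial functions. From (4.11), $(r\sigma)''=-2gH^{-5}$, in agreement with (3.16).

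## 5 Four-fermion amplitude and compact target spaces

We return to arbitrary $C$, with an even potential or with $n=1$. To see whether (3.13) can be removed by a field redefinition, we compute the tree amplitude of four fields $\rho$ around a constant vacuum $\varphi_0$. Redefinitions are understood to be local, trivial at $C=0$, and compatible with the gradings of Section 2. They leave this amplitude unchanged.

By the gradings, the amplitude is of order $C^2$ and vanishes in the undeformed theory. Each term of $S_2$ contains at least four fields $\rho$, so only the contact vertex contributes. By (3.13), this vertex depends only on $R$ and $k$ at $\varphi_0$. It can therefore be computed from $\mathcal L_2$ with

$$L=-\tfrac1{24}R_{abcd}(\varphi_0)\,q^aq^bq^cq^d,\qquad K=k(\varphi_0),$$

since these data reproduce the given $R$ and $k$ at the origin.

Take four free superfields $q_r=\psi_r\,\theta^\alpha\lambda_{r\alpha}\,e^{ip_rx}$ with flavors $a,b,c,d$. The $\psi_r$ are odd constants, and the complex null momenta $p_r=\lambda_r\tilde\lambda_r$ sum to zero. We write $\langle rs\rangle$ and $[rs]$ for the contractions of the $\lambda$'s and of the $\tilde\lambda$'s. At $\theta=0$, (2.1) gives

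$$Q^i_\alpha Q^j_\beta\,q_r\propto\varepsilon^{ij}\lambda_{r\alpha}\lambda_{r\beta}\,\bar\theta^{\dot\alpha}\tilde\lambda_{r\dot\alpha}.$$

The factor $q_3q_4$ saturates the $\theta$ integral. Hence the integral of $P_{12}^2\,q_1q_2q_3q_4$ is a non-zero number times $[12]\langle34\rangle\,m(\lambda_1,\lambda_2)\,\psi_1\psi_2\psi_3\psi_4$, where

$$m(\lambda,\mu)=\det{}_{ij}\left(C^{\alpha\beta}_{ij}\lambda_\alpha\mu_\beta\right). \tag{5.1}$$

By momentum conservation, $[12]/\langle34\rangle$ is totally antisymmetric in the four particles. After extracting this factor, $P_{rs}^2$ is replaced by $m_{rs}=\langle tv\rangle^2m(\lambda_r,\lambda_s)$, where $t,v$ are the other two labels. Put

$$M_2=m_{12}+m_{34},\qquad M_3=m_{13}+m_{24},\qquad M_4=m_{14}+m_{23}.$$

For four factors, (2.3) implies $2P_{12}P_{34}\simeq P_{14}^2+P_{23}^2-P_{13}^2-P_{24}^2$. Using also (2.4), we find

$$\begin{aligned}\mathcal A\propto\frac{[12]}{\langle34\rangle}\Big[&-\tfrac16R_{abcd}(M_2+M_3+M_4)+k_{abcd}(M_4-M_3)\\&+k_{acbd}(M_4-M_2)+k_{adbc}(M_3-M_2)\Big].\end{aligned} \tag{5.2}$$

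Assume now that $m$ is not identically zero. This holds for generic $C$. It holds for the singlet deformation, where $m\propto I^2\langle\lambda\mu\rangle^2$. It also holds for the factorized matrices $c^{\alpha\beta}b_{ij}$ of [5] with $c\ne0$ and $\det b\ne0$.

The polynomials $M_2,M_3,M_4$ are then linearly independent. Indeed, at $\lambda_1=\lambda_2=\lambda$, $\lambda_3=\lambda_4=\mu$ their values are $2\langle\lambda\mu\rangle^2m(\lambda,\mu)$ times $(0,1,1)$. The other two pairings give $(1,0,1)$ and $(1,1,0)$. Four generic spinors $\lambda_r$ are compatible with momentum conservation and $[12]\ne0$. So the amplitude determines the coefficient of each of the three polynomials separately.

The sum of these coefficients is $-\frac12R_{abcd}$. Thus *if the curvature does not vanish, the deformed model is inequivalent to the undeformed one*, for every even ordering, and for every ordering if $n=1$.

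The coefficient of $M_4$ is $-\frac16R_{abcd}+k_{abcd}+k_{acbd}$. Hence the amplitude also determines $\sigma(\varphi_0)$. In particular, $\sigma$ is the same for any two potentials that give equivalent physical actions. The parameter $\tau$ in (4.9) is therefore a genuine coupling constant.

This has a global consequence. A potential describes a hyper-Kähler manifold $\mathcal M$ only locally. By a global Q-deformation we mean an action for $(\varphi,\rho,\chi)$ defined on all of $\mathcal M$ with the following property. Near each point it is equivalent, by a field redefinition, to the physical action of some model (2.2) with the given $C$ and an even potential (any potential if $n=1$).

The amplitude (5.2) of such a theory is defined at every vacuum. The local functions $\sigma$ therefore agree on overlaps and form a smooth function on $\mathcal M$. If $\mathcal M$ is compact without boundary, integration of (3.16) gives

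$$\int_{\mathcal M}R_{abcd}R^{abcd}=0. \tag{5.3}$$

For a Riemannian hyper-Kähler metric the integrand is a non-zero constant times the squared norm of the Riemann tensor. We conclude that *for $m\not\equiv0$, a compact hyper-Kähler manifold admits a global Q-deformation only if it is flat.* In particular, the K3 sigma model has no global singlet Q-deformation, whatever orderings are chosen in the charts. On Taub-NUT space, which is not compact, (4.11) is a smooth bounded solution of (3.16).

## 6 Conclusions

The Q-deformation of a hyper-Kähler sigma model leaves the metric intact and adds finitely many fermionic terms. For even potentials, the leading correction (3.13) is fixed by the curvature and a tensor $k$ obeying (3.14). It is the whole deformation for the singlet matrix with any number of hypermultiplets, where it takes the component form (4.8). It is also the whole deformation for one hypermultiplet with any matrix $C$. This extends the flat model of [8] to curved targets and settles the Taub-NUT case posed there. When the polynomial (5.1) is non-zero, the curvature term makes the deformation irremovable, and the source in the Poisson equation excludes compact curved targets.

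Some cases are not covered. For $n\ge2$ and potentials that are not even, we have established only the results of Section 2. For $n\ge2$ and non-singlet $C$, the terms beyond order $C^2$ are bounded in degree by (2.10) but have not been computed. Central charges would violate the counting (2.9), and whether they lead to a deformed metric remains open.
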